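# A short proof of the very weak zero-one law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that the probability of a first-order sentence in the random ordered graph changes by $o(1)$ when the number of vertices increases by one. We give a short, self-contained proof, with the rate $O((\log n)^{2q}/n)$ for sentences of quantifier depth $q$. Earlier proofs simplify a Boolean circuit by repeated random restrictions. We replace this by one double count of edges of the cube, each oriented towards the endpoint with the smaller least witness.

## 1. Introduction

Let $G_<(n,p)$ be the random graph on the ordered set $[n]=\{1,\dots,n\}$ in which edges appear independently with probability $p$. For a first-order sentence $A$ in the language with equality, order and adjacency, let $f_A(n)$ be the probability that $G_<(n,p)$ satisfies $A$.

**Theorem 1.** *For every sentence $A$ of quantifier depth $q$ there is a constant $C_A$ such that, for all $p\in[0,1]$ and $n\ge 2$,*
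$$|f_A(n+1)-f_A(n)|\le C_A\,\frac{(\log n)^{2q}}{n}.$$
*In particular, $f_A(n+1)-f_A(n)\to0$.*

### Previous work

Compton, Henson and Shelah [4] showed that $f_A(n)$ need not converge for $p=1/2$. The statement $f_A(n+1)-f_A(n)\to 0$, called the *very weak zero-one law*, is the main theorem of Shelah [10]. He obtains both random graphs as induced subgraphs of one larger graph, and expresses the truth of $A$ as a bounded-depth circuit whose input is the vertex set. He then lowers the depth of this circuit by several rounds of balanced random restrictions.

Boppana and Spencer [3] used Håstad's switching lemma [6] to sharpen the result (see also the account in [10, §4]). They proved that for each $A$ there is a $t$ such that $f_A(n+h(n))-f_A(n)\to0$ whenever $h(n)=O(n/\log^t n)$. They also proved that no single $t$ works for all $A$.

The simplest earlier route I know combines Shelah's reduction with the fact that small bounded-depth circuits have low sensitivity. The bound on average sensitivity is due to Linial, Mansour and Nisan [8] and Boppana [2]. Gopalan, Servedio, Tal and Wigderson [5] give tail bounds. Written out in full, this route needs a proof of a switching lemma, for example by Razborov's encoding [1] or by entropy [9], followed by its iteration through the levels of the circuit. Korten [7] recently found a top-down proof of the related lower bound for parity, using random subcubes, entropy and shattering.

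### What is new

The contribution is the proof. Its one substantial step is Lemma 2, which says that having low sensitivity at almost every point is preserved by large disjunctions. The lemma applies to arbitrary Boolean functions, and its proof looks only at edges and squares of the cube. To my knowledge this argument is new.

Theorem 1 then follows by ordinary induction on formulas. The proof uses no circuit normal forms, switching lemmas, decision trees, polynomials or entropy, and it relies on no outside result.

Summing the bound in Theorem 1 also recovers the positive result of Boppana and Spencer, with $t=2q+1$. Their negative result shows that the exponent of the logarithm must depend on $A$. I do not claim that $2q$ is optimal.

Two ideas are borrowed. Viewing a sentence as a function of the vertex set, and coupling two random subsets of a larger structure, is Shelah's reduction [10]. Looking at the first true term of a disjunction is familiar from proofs of the switching lemma [1, 6].

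## 2. The sensitivity of a disjunction

Let $Q_m$ be the set of all subsets of $[m]$, which we call *points*. Two points are *neighbours* if they differ in exactly one element. The *sensitivity* $s(g,x)$ of a function $g:Q_m\to\{0,1\}$ at $x$ is the number of neighbours $y$ of $x$ with $g(y)\ne g(x)$. We write $\mu$ for the uniform probability measure on $Q_m$.

**Lemma 2.** *Let $g=g_1\vee\dots\vee g_M$, where $g_j:Q_m\to\{0,1\}$. Let $K,r\ge1$ be integers, and suppose that*
$$\mu\{x: s(g_j,x)>K\text{ for some }j\}\le\delta .$$
*Then*
$$\mu\{x: s(g,x)>10Kr^2\}\le 2(m+1)\delta+2^{-r}.$$

We will orient edges of the cube so that in-degrees are small, while a point of large out-degree has many out-neighbours of almost equally large out-degree. This forces points of large out-degree to be rare.

**Proof.** Call $x$ *good* if every $g_j$ has sensitivity at most $K$ at $x$ and at every neighbour of $x$. Call it *bad* otherwise. The bad points have measure at most $\beta=(m+1)\delta$.

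Label each point by its least witness,
$$w(x)=\min\{j: g_j(x)=1\},$$
with $w(x)=\infty$ if $g(x)=0$. For neighbours $x,y$, draw an arrow $x\to y$ if $w(y)<w(x)$. Let $d(x)$ be the number of arrows leaving $x$.

Along any arrow into a point $y$, the function $g_{w(y)}$ changes from $0$ to $1$. Hence, if $x$ is good and $x\to y$, then:

* **(a)** at most $K$ arrows enter $y$, because $s(g_{w(y)},y)\le K$;
* **(b)** at most $K$ out-neighbours of $x$ have the label $w(y)$, because $s(g_{w(y)},x)\le K$.

**Claim.** *Let $t\ge1$ be an integer. If $x$ is good and $d(x)\ge10Kt^2$, then at least $2K$ out-neighbours $y$ of $x$ satisfy $d(y)\ge10K(t-1)^2$.*

List $10Kt^2$ out-neighbours of $x$ in nondecreasing order of label. Let $U$ consist of the first $10Kt^2-5Kt$ of them, and let $Y$ consist of the last $4Kt$. There are $Kt\ge K$ entries in between, so (b) gives $w(u)<w(y)$ for all $u\in U$ and $y\in Y$.

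For $(u,y)\in U\times Y$, let $z$ be the fourth corner of the square through $u,x,y$. That is, if $u=x\triangle\{i\}$ and $y=x\triangle\{j\}$, then $z=x\triangle\{i,j\}$. Different pairs give different points $z$. Call the pair *blocked* if $z\to u$. If the pair is not blocked, then $w(z)\le w(u)<w(y)$, and so $y\to z$.

By (a), each $u$ is in at most $K$ blocked pairs. Thus there are at most $10K^2t^2$ blocked pairs, and at most $2Kt$ members of $Y$ are in $5Kt$ or more of them. At least $2Kt\ge 2K$ members $y$ of $Y$ remain, and each satisfies
$$d(y)\ge |U|-5Kt=10Kt(t-1)\ge10K(t-1)^2 .$$
This proves the claim.

Let $D_t$ be the set of points $x$ that are bad or satisfy $d(x)\ge 10Kt^2$. For $t\ge1$, count the arrows from good points of $D_t$ to points of $D_{t-1}$. By the claim, each good point of $D_t$ sends at least $2K$ of them. By (a), each point of $D_{t-1}$ receives at most $K$ of them. Therefore
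$$\mu(D_t)\le\beta+\tfrac12\,\mu(D_{t-1}).$$
Since $\mu(D_0)=1$, induction gives $\mu(D_r)\le2\beta+2^{-r}$.

Finally, let $x\notin D_r$. If $g(x)=1$, then $s(g,x)\le s(g_{w(x)},x)\le K$. If $g(x)=0$, then $s(g,x)=d(x)<10Kr^2$. ∎

## 3. Proof of Theorem 1

Let $H$ be any relational structure on $[m]$, such as an ordered graph. For a formula $\varphi(v_1,\dots,v_k)$, a tuple $\bar a\in[m]^k$ and a point $x\subseteq[m]$, let $g_{\varphi,\bar a}(x)$ be the truth value of $\varphi(\bar a)$ in $H$ when all quantifiers range over $x$. The entries of $\bar a$ need not lie in $x$. For a sentence $A$ and nonempty $x$, the value $g_A(x)$ is the truth value of $A$ in the induced substructure $H[x]$.

**Lemma 3.** *For every formula $\varphi$ of quantifier depth $q$ there is an integer $c\ge1$ such that, for all $m\ge2$, all $H$ and $\bar a$, and all integers $r\ge1$,*
$$\mu\{x: s(g_{\varphi,\bar a},x)>c\,r^{2q}\}\le m^c\,2^{-r}.$$

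**Proof.** Write $\varphi$ using $\neg,\wedge,\exists$, and use induction on $\varphi$.

An atomic formula gives a constant function, so $c=1$ works. Negation does not change sensitivity. For a conjunction we have $s(g\wedge h,x)\le s(g,x)+s(h,x)$, so the sum of the two constants works.

Let $\varphi=\exists v\,\psi$, and let $c$ be the constant for $\psi$, which has depth $q-1$. Then
$$g_{\varphi,\bar a}(x)=\bigvee_{b\in[m]}\bigl(\mathbf 1[b\in x]\wedge g_{\psi,(\bar a,b)}(x)\bigr).$$
The function $\mathbf 1[b\in x]$ has sensitivity $1$ everywhere. By a union bound over $b$, Lemma 2 applies with
$$K=(c+1)r^{2q-2},\qquad \delta=m^{c+1}2^{-r}.$$
So $s(g_{\varphi,\bar a},x)\le10(c+1)r^{2q}$ outside a set of measure at most
$$\bigl(2(m+1)m^{c+1}+1\bigr)2^{-r}\le m^{c+4}\,2^{-r}.$$
Thus the constant $10(c+1)$ works for $\varphi$. ∎

**Proof of Theorem 1.** Let $c$ be the constant of Lemma 3 for $A$, and put
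$$m=2n,\qquad r=\lceil(c+3)\log_2m\rceil,\qquad L=c\,r^{2q}=O_A\bigl((\log n)^{2q}\bigr).$$
For every structure $H$ on $[m]$, Lemma 3 gives $\mu\{x:s(g_A,x)>L\}\le m^{-3}$.

Choose a uniformly random $n$-element set $X\subseteq[m]$. Obtain $X'$ by adding to $X$ a uniformly random element of its complement. The $n$-element sets form the largest of the $m+1$ layers of $Q_m$, so
$$\Pr[s(g_A,X)>L]\le (m+1)m^{-3}\le 1/n .$$
Given any $X$ with $s(g_A,X)\le L$, at most $L$ of the $n$ choices of $X'$ change the value of $g_A$. Hence, for every $H$,
$$\Pr\bigl[H[X]\text{ and }H[X']\text{ disagree on }A\bigr]\le\frac{L+1}{n}.\tag{1}$$

Now take $H=G_<(2n,p)$, independent of $(X,X')$. After relabelling their vertices in increasing order, $H[X]$ and $H[X']$ have the distributions of $G_<(n,p)$ and $G_<(n+1,p)$. Averaging (1) over $H$ gives
$$|f_A(n+1)-f_A(n)|\le \frac{L+1}{n}. \qquad ∎$$

## 4. Binary functions and circuits

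Shelah [10] also proves versions of the law for random binary functions and for circuits. Both follow from the same argument.

**Corollary 4** (cf. [10, Theorem 4.1]). *Let $A$ be a sentence with one binary function symbol $F$. Let $f_A(n)$ be its probability for a uniformly random $F:[n]^2\to[n]$. Then $|f_A(n+1)-f_A(n)|=O((\log n)^{t}/n)$ for some $t=t(A)$.*

**Proof.** For each $(a,b)\in[2n]^2$, choose independently a uniformly random linear order $\prec_{ab}$ of $[2n]$. These orders form a structure $H$ with one $4$-ary relation. For nonempty $x\subseteq[2n]$ and $a,b\in x$, let $F_x(a,b)$ be the $\prec_{ab}$-least element of $x$. For each fixed $x$, this is a uniformly random function $x^2\to x$.

By introducing quantified variables for subterms, rewrite $A$ so that $F$ occurs only in atoms $F(u,v)=w$ with $u,v,w$ variables. Replace each such atom by $\neg\exists z\,(z\prec_{uv}w)$, with $z$ a new variable. The resulting relational sentence holds in $H[x]$ exactly when $A$ holds in $(x,F_x)$. Inequality (1) was proved for arbitrary relational structures, so we may apply it to this sentence and average over $H$. ∎

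**Corollary 5** (cf. [10, Theorem 3.1]). *Fix $d$ and $t$. Let $C$ be a circuit of depth at most $d$ with at most $S=n^t$ AND and OR gates, over the literals of $m=2n+1$ variables. Its acceptance probabilities on uniformly random inputs of weights $n$ and $n+1$ differ by $O_{d,t}((\log n)^{2d}/n)$.*

**Proof.** Identify inputs with points of $Q_m$. Let $\delta_\ell$ be the measure of the points at which some literal or some gate of depth at most $\ell$ has sensitivity greater than $(10r^2)^\ell$. Then $\delta_0=0$. By negation, Lemma 2 also holds for conjunctions, so
$$\delta_\ell\le S\bigl(2(m+1)\delta_{\ell-1}+2^{-r}\bigr).$$
Hence $\delta_d\le (S(2m+3))^d\,2^{-r}$, which is at most $m^{-3}$ for a suitable $r=O_{d,t}(\log n)$.

Choose $X$ and $X'$ as before. They are uniform on layers $n$ and $n+1$, and layer $n$ is again a largest layer. The argument for (1) therefore gives $\Pr[C(X)\ne C(X')]\le((10r^2)^d+1)/n$. ∎
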